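\documentclass[reqno]{amsart}

\usepackage{amsthm,amssymb,fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\LL}{\mathcal L}

\begin{document}

\title{On sums of powers of almost equal primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k \ge 2$, $s \ge k^2+k+1$ and $\theta > 3/4$. We give a short proof that every large integer $n$ in the appropriate residue class is a sum of $s$ $k$th powers of primes, each prime lying within $n^{\theta/k}$ of $(n/s)^{1/k}$. This contains the theorem of Kumchev and Liu \cite{KL}, in which $\theta > 31/40$. The proof uses no sieve weights, zero-density estimates or transference principle, and it quotes no theorem on primes in short intervals.
\end{abstract}

\maketitle

\section{Introduction}

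The Waring--Goldbach problem asks for solutions of
\begin{equation}\label{eq:main}
n = p_1^k + \dots + p_s^k
\end{equation}
in primes $p_1, \dots, p_s$. Hua \cite{Hua38, Hua65} showed that if $s > 2^k$, they exist for all large $n$ in the class
\[
\mathcal H_{k,s} = \big\{ n \in \mathbb N : n \equiv s \pmod{K(k)} \big\}, \qquad K(k) = (k,2) \prod_{(p-1) \mid k} p^{1 + \operatorname{ord}_p k}.
\]
The primes are called almost equal if
\begin{equation}\label{eq:close}
\big| p_j - (n/s)^{1/k} \big| \le n^{\theta/k} \qquad (1 \le j \le s)
\end{equation}
for some fixed $\theta < 1$. After much work on squares (see Kumchev and Li \cite{KLi}), Wei and Wooley \cite{WW} solved \eqref{eq:main} subject to \eqref{eq:close} for every $k \ge 2$, provided that $\theta > 5/6$ and $s > \max(6, 2k(k-1))$. Huang \cite{Huang} lowered $5/6$ to $19/24$, an exponent dictated by Huxley's zero-density theorem. Kumchev and Liu \cite{KL} then reached $\theta > 31/40$ with $s \ge k^2+k+1$. To pass $19/24$, they combined the sieve weights of Baker, Harman and Pintz with the vector sieve and an iterative treatment of enlarged major arcs.

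Two other methods have since led to shorter intervals. Matom\"aki and Shao \cite{MS} obtained $\theta > 2/3$ for $s \ge k^2+k+3$, using Heath-Brown's identity, a Dirichlet polynomial estimate of Baker, Harman and Pintz, and Huxley's prime number theorem. Zhang \cite{Zhang} added a further mean-value argument to allow $s \ge k^2+k+1$. In the latter range of $s$, Salmensuu \cite{Sal} obtained $\theta > 11/20$ for $k \ge 4$ (and exponents below $2/3$ for $k = 2, 3$), and Wang \cite{Wang} extended this to all $k \ge 2$. These two papers use the transference principle. They require a pseudorandom sieve majorant, a restriction estimate, a sumset theorem, and a lower bound for primes in short intervals.

The purpose of this note is to prove the theorem of Kumchev and Liu without these tools. The argument yields a slightly wider range of $\theta$ at no cost.

\begin{theorem}\label{thm}
Fix integers $k \ge 2$ and $s \ge k^2+k+1$ and a real number $\theta > 3/4$. Then every sufficiently large $n \in \mathcal H_{k,s}$ has a representation \eqref{eq:main} in primes that obey \eqref{eq:close}. In particular, this is so for every $\theta > 31/40$.
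\end{theorem}

The statement is contained in \cite{Sal, Wang, Zhang}; the contribution here is the proof. The main saving is on the major arcs, which are treated by one contour integral. There, the Mellin transform of a smoothed phase $e(\beta u^k)$ is concentrated on a short range of ordinates. On so short a range, an identity of Gallagher, the convexity bound and the mean-value theorem for Dirichlet series are enough to control all the characters to a given modulus at once. Since $s \ge 7$, the resulting errors can be summed over the moduli absolutely.

Several ideas are borrowed. The identity comes from Gallagher's proof of Bombieri's theorem \cite{Gal68}, and we remove the initial terms of $L'/L$ as in Vaughan's identity. Heath-Brown \cite{HB} used identities of this kind to count primes in short intervals. Short ranges of ordinates appear in the work of Pan and Pan \cite{Pan} and Zhan \cite{Zhan}, and recently in that of Rakhmonov \cite{Rak}, where they are handled by density theorems or moments of $L$-functions. Proposition~\ref{prop:mean} is proved by Daemen's argument \cite{Daemen}, on which \cite{KL, WW} also rely. Proposition~\ref{prop:sup} is a qualitative form of Huang's minor arc bound \cite{Huang}. We prove it along the lines of Matom\"aki and Shao \cite{MS}, from whom Lemma~\ref{lem:weyl} is adapted, but we use Lagrange interpolation where they use a recurrence lemma of Green and Tao.

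\medskip

{\bf Notation.}
Implied constants may depend on $k$, $s$, $\theta$, the fixed function $w_0$ below, and $\epsilon$, which stands for an arbitrarily small positive number. We put $e(u) = \exp(2\pi iu)$, let $\|u\|$ be the distance from $u$ to the nearest integer, and write $m \sim M$ for $M \le m < 2M$. The symbols $\Lambda, \mu, \phi$ have their usual meanings, and $\tau$ is the divisor function. The complex variable is $z = \sigma + it$. Finally, $\delta_\chi$ equals $1$ for a principal character $\chi$ and $0$ for any other.

\section{Outline of the proof}\label{sec:outline}

We may assume that $3/4 < \theta < 1$. Let
\[
x = (n/s)^{1/k}, \quad y = x^\theta, \quad N = x^{k-1}y, \quad \LL = \log x, \quad \delta = \tfrac12\big(\theta - \tfrac34\big),
\]
and put
\[
P = x^\delta, \quad Q = x^{k-2}y^2P^{-1}, \quad U = x^{1/4}, \quad T = Px/y.
\]
These parameters satisfy
\begin{equation}\label{eq:param}
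y = x^{3/4}P^2, \quad PT = U, \quad P \le T, \quad N/Q = T, \quad x^k/Q = T^2/P, \quad Q \ge x^{k-1}.
\end{equation}
Fix a smooth function $w_0 : \mathbb R \to [0,1]$ that is supported in $[-1,1]$ and equals $1$ on $[-1/2,1/2]$. Set
\[
w(u) = w_0\Big( \frac{u-x}{y} \Big), \qquad f(\alpha) = \sum_m \Lambda(m)w(m)e(m^k\alpha), \qquad R_{k,s}(n; \mathfrak B) = \int_{\mathfrak B} f(\alpha)^s e(-n\alpha) \, d\alpha.
\]
The set $\mathfrak M$ of major arcs is the union in $\mathbb R/\mathbb Z$ of the disjoint arcs
\[
\mathfrak M(q,a) = \big\{ \alpha : |\alpha - a/q| \le Q^{-1} \big\} \qquad (1 \le a \le q \le P, \ (a,q) = 1),
\]
and the set $\mathfrak m$ of minor arcs is its complement. Thus
\begin{equation}\label{eq:count}
\sum_{m_1^k + \dots + m_s^k = n} \; \prod_{j=1}^s \Lambda(m_j)w(m_j) = R_{k,s}(n; \mathfrak M) + R_{k,s}(n; \mathfrak m).
\end{equation}

In \S\ref{sec:minor} we prove that, for some fixed $\rho > 0$,
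\begin{equation}\label{eq:minor}
\int_0^1 |f(\alpha)|^{s-1} \, d\alpha \ll y^{s-1}N^{-1}x^\epsilon \qquad \text{and} \qquad R_{k,s}(n; \mathfrak m) \ll y^sN^{-1}x^{-\rho/2}.
\end{equation}
In \S\ref{sec:major} we evaluate $R_{k,s}(n; \mathfrak M)$ asymptotically and find that, for large $n \in \mathcal H_{k,s}$,
\begin{equation}\label{eq:major}
R_{k,s}(n; \mathfrak M) \gg y^sN^{-1}.
\end{equation}
Hence the sum in \eqref{eq:count} is $\gg y^sN^{-1}$. The support of $w$ contains $O(x^{1/2})$ prime powers that are not primes. By the first bound in \eqref{eq:minor}, the terms of \eqref{eq:count} in which some $m_j$ is such a power contribute $O(x^{1/2+\epsilon}y^{s-1}N^{-1})$, which is $o(y^sN^{-1})$. So \eqref{eq:main} has a solution in primes with $|p_j - x| \le y \le n^{\theta/k}$, and Theorem~\ref{thm} follows. \qed

\section{The standard estimates}

Apart from the formulas of Vaughan and Perron, we quote only the following results.

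\begin{itemize}
\item[(A1)] \emph{Vinogradov's mean-value theorem} \cite[Theorem 1.1]{BDG}. Let $\kappa = k(k+1)/2$ and $Y \ge 1$. Uniformly in the integers $h_1, \dots, h_k$, the system
\[
\sum_{i=1}^{\kappa} \big( l_i^j - l_{\kappa+i}^j \big) = h_j \qquad (1 \le j \le k)
\]
has $O(Y^{\kappa+\epsilon})$ solutions in integers $1 \le l_i \le Y$. (By orthogonality, the count is largest when all the $h_j$ vanish.)

\item[(A2)] \emph{Weyl's inequality} (\cite[Proposition 4.3]{GT}; see \cite[Lemma 3.1]{MS} for this form). There is a constant $C = C(k)$ with the following property. If $Y \ge 2$ is an integer, $\Delta > 2$, and
\[
\bigg| \sum_{l=1}^Y e(\alpha_1l + \dots + \alpha_kl^k) \bigg| \ge Y/\Delta,
\]
then some positive integer $r \le \Delta^C$ satisfies $\|r\alpha_j\| \le \Delta^CY^{-j}$ for $1 \le j \le k$.

\item[(A3)] \emph{The mean-value theorem for Dirichlet series} \cite[Theorem 2]{Gal70}. If $\sum_m |c_m| < \infty$, $q \ge 1$, $T \ge 1$, and $t_1$ is real, then
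\[
\sum_{\chi \bmod q} \int_{t_1}^{t_1+T} \Big| \sum_m c_m\chi(m)m^{-it} \Big|^2 dt \ll \sum_m (qT+m)|c_m|^2.
\]

\item[(A4)] \emph{The convexity bound} \cite[\S5.2]{IK}. For every character $\chi$ modulo $q$,
\[
|L(\tfrac12+it, \chi)| + |L'(\tfrac12+it, \chi)| \ll \big( q(|t|+1) \big)^{1/4+\epsilon}.
\]
(Cauchy's formula gives the bound for $L'$ from the convexity bound for $L$ near the line, and an imprimitive character costs a factor $q^\epsilon$.)

\item[(A5)] \emph{The zero-free region}. Fix $B > 0$, let $x$ be large, and let $\chi$ have modulus $q \le \LL^B$. In the region $1 - \LL^{-4/5} \le \sigma \le 2$, $|t| \le 3x$, the function $L(z,\chi)$ has no zeros and
\[
\frac{L'}{L}(z,\chi) + \frac{\delta_\chi}{z-1} \ll \LL^2.
\]
Indeed, the Vinogradov--Korobov region \cite[Theorem 1.1]{Khale}, the classical region and Siegel's theorem \cite[Chapter 11]{MV} exclude zeros with $\sigma \ge 1 - 2\LL^{-4/5}$ and $|t| \le 4x$. The bound then follows from the partial fraction formula for $L'/L$ \cite[Lemmas 12.1 and 12.6]{MV}.

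\item[(A6)] \emph{Hua's singular series} (\cite[Chapter VIII]{Hua65}; see also \cite[\S2]{WW}). Let
\[
S(q,a) = \sum_{\substack{1 \le h \le q\\ (h,q) = 1}} e(ah^k/q), \qquad \mathfrak S(n) = \sum_{q=1}^\infty \sum_{\substack{1 \le a \le q\\ (a,q) = 1}} \Big( \frac{S(q,a)}{\phi(q)} \Big)^s e(-an/q).
\]
If $s \ge 3k+1$ and $n \in \mathcal H_{k,s}$, then $\mathfrak S(n) \gg 1$. This applies here because $k^2+k+1 \ge 3k+1$.
\end{itemize}

\section{The minor arcs}\label{sec:minor}

The bounds \eqref{eq:minor} rest on two propositions.

\begin{proposition}\label{prop:mean}
With $\kappa = k(k+1)/2$, one has
\[
\int_0^1 |f(\alpha)|^{2\kappa} \, d\alpha \ll y^{2\kappa}N^{-1}x^\epsilon.
\]
\end{proposition}

\begin{proposition}\label{prop:sup}
There is a $\rho = \rho(k,\theta) > 0$ such that $|f(\alpha)| \le yx^{-\rho}$ for all $\alpha \in \mathfrak m$ and all large $x$.
\end{proposition}

Since $s-1 \ge 2\kappa$ and $f(\alpha) \ll y\LL$, Proposition~\ref{prop:mean} gives the first bound in \eqref{eq:minor}. Multiplying it by the supremum of $|f|$ on $\mathfrak m$ gives the second.

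\subsection{Proof of Proposition \ref{prop:mean}}

Up to a factor $O(\LL^{2\kappa})$, the integral is at most the number of solutions of $\sum_{i \le \kappa} (m_i^k - m_{\kappa+i}^k) = 0$ with $|m_i - x| < y$. Write $m_i = X + l_i$, where $X = \lfloor x-y \rfloor$ and $1 \le l_i \le 3y$, and define $h_j$ as in (A1). Then $h_j \ll y^j$, and the equation becomes
\[
\sum_{j=1}^k \binom kj X^{k-j}h_j = 0.
\]
For $j < k$, the terms with index greater than $j$ total $O(x^{k-j-1}y^{j+1})$. Hence, once $h_1, \dots, h_{j-1}$ are chosen, $h_j$ is confined to an interval of length $O(y^{j+1}/x)$. The value of $h_k$ is determined by the others. As $y^2 \ge x$, the number of possible vectors $(h_1, \dots, h_k)$ is
\[
\ll \prod_{j=1}^{k-1} \frac{y^{j+1}}{x} = y^\kappa N^{-1}.
\]
By (A1), each of them arises from $O(y^{\kappa+\epsilon})$ solutions. \qed

\subsection{Proof of Proposition \ref{prop:sup}}

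We need no explicit value of $\rho$. In this subsection, $A \lessapprox A'$ means that $A \ll x^{c\rho}A'$ for some $c$ depending only on $k$. The constant $c$ may grow from one step to the next, but there are boundedly many steps. We take $\rho$ so small that each quantity below that is $\lessapprox P^{-1}$ tends to zero as $x \to \infty$. The letters $q$ and $r$ denote positive integers. Both lemmas use the fact that
\begin{equation}\label{eq:mult}
\|h\xi\| = h\|\xi\| \qquad \text{if } h \in \mathbb N \text{ and } h\|\xi\| \le 1/2.
\end{equation}

\begin{lemma}\label{lem:weyl}
Let $1 \le M \le 2x^{1/2}$, let $m \sim M$, and let $\mathcal J$ be a subinterval of $[(x-y)/m, (x+y)/m]$. If $\gamma$ is real and
\[
\bigg| \sum_{l \in \mathcal J} e(\gamma l^k) \bigg| \gtrapprox y/M,
\]
then $\|q\gamma\| \lessapprox M^k/N$ for some $q \lessapprox 1$.
\end{lemma}

\begin{proof}
Let $X+1, \dots, X+Y$ be the integers in $\mathcal J$, so that $X \asymp x/M$ and $y/M \lessapprox Y \ll y/M$. Apply (A2) to the polynomial $\gamma(X+l)^k$ and put $q = k!\,r$. Since each $\binom kj$ divides $k!$, we obtain $q \lessapprox 1$ and
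\[
\|q\gamma X^{k-j}\| \lessapprox Y^{-j} \qquad (1 \le j \le k).
\]
For $2 \le j \le k$ it follows that $X\|q\gamma X^{k-j}\| \lessapprox xM/y^2 \ll P^{-4}$, and so $\|q\gamma X^{k-j+1}\| = X\|q\gamma X^{k-j}\|$ by \eqref{eq:mult}. Therefore
\[
\|q\gamma\| = X^{1-k}\|q\gamma X^{k-1}\| \lessapprox X^{1-k}Y^{-1} \lessapprox M^k/N. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:interp}
Let $1 \le M \le 2x^{1/2}$, and let $\mathcal S$ be a set of more than $k$ integers $m \sim M$, contained in an interval of length $\lessapprox |\mathcal S|$. If $\gamma$ is real and
\[
\big\| \gamma\big( m^k - (m')^k \big) \big\| \lessapprox M^k/N \qquad (m, m' \in \mathcal S),
\]
then $\|r\gamma\| \lessapprox M/(N|\mathcal S|)$ for some $r \lessapprox 1$.
\end{lemma}

\begin{proof}
The gaps between consecutive elements of $\mathcal S$ contain $\gg |\mathcal S|$ disjoint runs of $k$ successive gaps. Hence $\mathcal S$ has elements $m_0 < \dots < m_k$ with $m_k - m_0 \lessapprox 1$. Put
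\[
r = \prod_{i<j} (m_j - m_i), \qquad r_i = r\prod_{j \ne i} (m_i - m_j)^{-1}.
\]
These are integers, and $|r_i| \le r \lessapprox 1$. Comparing leading coefficients in Lagrange's interpolation formula for the polynomial $u^k - m_0^k$, we find that $r = \sum_i r_i(m_i^k - m_0^k)$. Thus $\|r\gamma\| \lessapprox M^k/N$.

We sharpen this bound twice. If $h = m^k - (m')^k > 0$ with $m, m' \in \mathcal S$, then \eqref{eq:mult} and the hypothesis show that
\begin{equation}\label{eq:boot}
h\|r\gamma\| \le 1/2 \quad \Longrightarrow \quad \|r\gamma\| = h^{-1}\|rh\gamma\| \lessapprox M^k/(Nh).
\end{equation}
First take $h = m_1^k - m_0^k$. Then $M^{k-1} \le h \lessapprox M^{k-1}$ and $h\|r\gamma\| \lessapprox M^{2k-1}/N \ll x^{1/2}/y \le P^{-1}$, so \eqref{eq:boot} gives $\|r\gamma\| \lessapprox M/N$. Next form $h$ from the largest and smallest elements of $\mathcal S$. Then $|\mathcal S|M^{k-1} \ll h \ll M^k$ and $h\|r\gamma\| \lessapprox M^{k+1}/N \le M^{2k-1}/N$, so \eqref{eq:boot} applies again and gives the lemma.
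\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sup}]
Suppose that $|f(\alpha)| > yx^{-\rho}$. We shall find a positive integer $q_1$ with
\begin{equation}\label{eq:goal}
q_1 \lessapprox 1, \qquad \|q_1\alpha\| \lessapprox \frac{x}{yN} = \frac 1{PQ}.
\end{equation}
For large $x$, this gives $q_1 \le P$ and $\|q_1\alpha\| \le Q^{-1}$, so that $\alpha \in \mathfrak M$.

Vaughan's identity \cite[Proposition 13.4]{IK}, with both parameters equal to $U$, splits $f(\alpha)$ into $O(\LL)$ sums
\[
\Sigma = \sum_{m \sim M} a_m \sum_l b_l\, w(ml)e(m^kl^k\alpha), \qquad 1 \le M \le 2x^{1/2}, \quad a_m, b_l \ll x^\epsilon.
\]
Each is either of type I, where $b_l = 1$ for all $l$ or $b_l = \log l$ for all $l$, or of type II, where $M \ge U$. (In the bilinear term of the identity both variables exceed $U$. We exchange them in the part where the first exceeds $x^{1/2}$.) One of these sums satisfies $|\Sigma| \gtrapprox y$.

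\emph{Type I.} The inner sum is always $\lessapprox y/M$ in modulus, so it is $\gtrapprox y/M$ for $\gtrapprox M$ values of $m$. For each of these, we remove the factor $b_l\,w(ml)$ by partial summation and apply Lemma~\ref{lem:weyl} with $\gamma = m^k\alpha$. By the pigeonhole principle, a single $q \lessapprox 1$ satisfies $\|qm^k\alpha\| \lessapprox M^k/N$ for all $m$ in a set $\mathcal S$ with $|\mathcal S| \gtrapprox M$. If $|\mathcal S| \le k$, then $M \lessapprox 1$, and we take $q_1 = qm^k$ for any $m \in \mathcal S$. Otherwise, we apply Lemma~\ref{lem:interp} with $\gamma = q\alpha$ and take $q_1 = qr$. In both cases $q_1 \lessapprox 1$ and $\|q_1\alpha\| \lessapprox N^{-1}$, which implies \eqref{eq:goal}.

\emph{Type II.} Put $V = My/x$, so that $V \ge P^2$. Cauchy's inequality in the variable $l$ gives
\[
y^2 \lessapprox \frac xM \sum_{m, m' \sim M} |W(m,m')|, \qquad W(m,m') = \sum_l w(ml)w(m'l)\, e\big( (m^k - (m')^k)l^k\alpha \big).
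\]
Hence we can fix $m'$ so that $\sum_m |W(m,m')| \gtrapprox y^2/x = Vy/M$. Now $W(m,m') \ll y/M$, and $W(m,m')$ vanishes unless $|m - m'| \ll V$. So $|W(m,m')| \gtrapprox y/M$ for $\gtrapprox V$ values of $m$. As before, partial summation, Lemma~\ref{lem:weyl} and the pigeonhole principle produce a single $q \lessapprox 1$ with
\[
\big\| q\alpha\big( m^k - (m')^k \big) \big\| \lessapprox M^k/N \qquad (m \in \mathcal S),
\]
where $\mathcal S$ lies in an interval of length $O(V)$ and $|\mathcal S| \gtrapprox V$. In particular, $|\mathcal S| > k$. By the triangle inequality, Lemma~\ref{lem:interp} applies with $\gamma = q\alpha$. It gives $\|qr\alpha\| \lessapprox M/(NV) = x/(yN)$, which is \eqref{eq:goal} with $q_1 = qr$.
\end{proof}

\section{The major arcs}\label{sec:major}

It remains to prove \eqref{eq:major}. For a character $\chi$ modulo $q$, define
\begin{gather*}
S(\chi,a) = \sum_{h=1}^q \bar\chi(h)e(ah^k/q), \qquad v(\beta; z) = \int_0^\infty w(u)e(\beta u^k)u^{z-1} \, du, \\
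E(\beta,\chi) = \sum_m \Lambda(m)\chi(m)w(m)e(\beta m^k) - \delta_\chi v(\beta; 1), \\
D(z,\chi) = -\frac{L'}{L}(z,\chi) - \sum_{m \le P} \frac{\Lambda(m)\chi(m)}{m^z} - \delta_\chi\frac{P^{1-z}}{z-1}.
\end{gather*}
We fix $B = 20s$ and write
\[
\eta_q = \begin{cases} \exp(-\LL^{1/6}) & \text{if } q \le \LL^B, \\ 1 & \text{if } q > \LL^B. \end{cases}
\]

\subsection{Some technical estimates}

The first three lemmas are standard, and we prove them for completeness. The fourth is the central estimate.

\begin{lemma}\label{lem:gauss}
If $(a,q) = 1$, then $S(\chi,a) \ll q^{1/2+\epsilon}$.
\end{lemma}

\begin{proof}
The congruence $b^k \equiv 1 \pmod q$ has $\nu \ll q^\epsilon$ solutions. For $(b,q) = 1$, a change of variable shows that $|S(\chi,ab^k)| = |S(\chi,a)|$, and $ab^k$ runs over $\phi(q)/\nu$ residue classes. By orthogonality,
\[
\frac{\phi(q)}{\nu}|S(\chi,a)|^2 \le \sum_{a' \bmod q} |S(\chi,a')|^2 \le q\phi(q)\nu. \qedhere
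\]
\end{proof}

\begin{lemma}\label{lem:mellin}
Let $|\beta| \le Q^{-1}$, and put $t_0 = -2\pi k\beta x^k$ and $\omega(t) = 1 + |t - t_0|/T$. For $1/2 \le \sigma \le 2$ and each integer $j \ge 0$,
\[
v(\beta; \sigma+it) \ll_j yx^{\sigma-1}\omega(t)^{-j}.
\]
\end{lemma}

\begin{proof}
Let $\psi(u) = 2\pi\beta u^k + t_0\log u$ and $\partial = u\,\frac{d}{du}$. On the support of $w$, \eqref{eq:param} gives
\[
\partial\psi = 2\pi k\beta(u^k - x^k) \ll N/Q = T, \qquad \partial^j\psi \ll_j x^k/Q \le T^2 \quad (j \ge 2).
\]
Also $\partial^jw \ll_j (x/y)^j \le T^j$. Hence $g(u) = w(u)u^\sigma e^{i\psi(u)}$ satisfies $\partial^jg \ll_j x^\sigma T^j$ for all $j \ge 0$. We have
\[
v(\beta; \sigma+it) = \int_{x-y}^{x+y} g(u)u^{i(t-t_0)} \, \frac{du}u.
\]
Estimate this trivially when $|t - t_0| \le T$, and integrate by parts $j$ times otherwise.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $\chi$ have modulus $q \le \LL^B$. If $|\sigma - 1| \le \LL^{-1}$, $|t| \le x$ and $z \ne 1$, then $D(z,\chi) \ll \eta_q$.
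\end{lemma}

\begin{proof}
By Perron's formula \cite[Corollary 5.3]{MV},
\[
\sum_{m \le P} \frac{\Lambda(m)\chi(m)}{m^z} = \frac 1{2\pi i} \int_{2/\LL - 2ix}^{2/\LL + 2ix} -\frac{L'}{L}(z+\xi, \chi)\frac{P^\xi}{\xi} \, d\xi + O(\LL^2P^{-1}).
\]
Move the path to $\operatorname{Re}(z+\xi) = 1 - \LL^{-4/5}$. By (A5), the only poles crossed are $\xi = 0$ and, for principal $\chi$, $\xi = 1-z$. Their residues add up to $-(L'/L)(z,\chi) - \delta_\chi P^{1-z}/(z-1)$. By (A5) again, the horizontal segments contribute $O(\LL^2x^{-1})$ and the new vertical segment contributes $O\big( \LL^3\exp(-\delta\LL^{1/5}) \big)$.
\end{proof}

\begin{lemma}\label{lem:key}
If $q \le P$ and $|\beta| \le Q^{-1}$, then
\[
\sum_{\chi \bmod q} |E(\beta,\chi)| \ll y\LL^5\eta_q.
\]
\end{lemma}

\begin{proof}
Since $E(\beta,\chi) \ll y\LL$ trivially, we may omit the principal character when $q > \LL^B$, and we do so. Let $t_0$ and $\omega(t)$ be as in Lemma~\ref{lem:mellin}. Divide the real line into intervals of length $T$ and apply (A3) to each. As $qT \le U$, this gives
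\begin{equation}\label{eq:mvt}
\sum_{\chi} \int_{\mathbb R} \Big| \sum_m c_m\chi(m)m^{-it} \Big|^2 \frac{dt}{\omega(t)^2} \ll \sum_m (U+m)|c_m|^2.
\end{equation}

On the line $\sigma = \sigma_0 = 1 + \LL^{-1}$ we have
\begin{equation}\label{eq:D}
D(z,\chi) = \sum_{m > P} \frac{\Lambda(m)\chi(m)}{m^z} - \delta_\chi\int_P^\infty \frac{du}{u^z} \ll \LL.
\end{equation}
Since $w$ is supported in $(P,\infty)$, Mellin inversion yields
\[
E(\beta,\chi) = \frac 1{2\pi i} \int_{\sigma_0 - i\infty}^{\sigma_0 + i\infty} D(z,\chi)v(\beta; z) \, dz.
\]
Let $G(z,\chi) = \sum_{m \le U} \mu(m)\chi(m)m^{-z}$. Suppressing the arguments $(z,\chi)$, we insert Gallagher's identity in the form
\begin{equation}\label{eq:identity}
D = D(1-LG)^2 + (DL)\,G\,(2-LG).
\end{equation}

Consider the first term, which we leave on the line $\sigma = \sigma_0$. For all real $t$,
\[
D(\sigma_0+it, \chi) \ll \LL\eta_q\,\omega(t).
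\]
Indeed, this follows from Lemma~\ref{lem:tail} if $q \le \LL^B$ and $|t| \le x$. In the other cases it follows from \eqref{eq:D}, since $t_0 \ll x^{1/2}$ and hence $\omega(t) \gg x^{3/4}$ for $|t| > x$. The coefficients of the Dirichlet series $1 - LG$ vanish for $m \le U$, and for $m > U$ they equal $-\chi(m)\sum_{d \mid m,\, d \le U} \mu(d)$. By Lemma~\ref{lem:mellin} with $j = 3$ and by \eqref{eq:mvt}, the first term of \eqref{eq:identity} therefore contributes to $\sum_\chi |E(\beta,\chi)|$ an amount
\[
\ll y\LL\eta_q \sum_{m > U} (U+m)\frac{\tau(m)^2}{m^{2\sigma_0}} \ll y\LL\eta_q\,\zeta(1 + 2/\LL)^4 \ll y\LL^5\eta_q.
\]

In the second term, the factor
\begin{equation}\label{eq:DL}
DL = -L' - L\bigg( \sum_{m \le P} \frac{\Lambda(m)\chi(m)}{m^z} + \delta_\chi\frac{P^{1-z}}{z-1} \bigg)
\end{equation}
has no poles at the zeros of $L$. The whole term is thus holomorphic, except possibly at $z = 1$ when $\chi$ is principal, and it grows at most polynomially in $|t|$. By Lemma~\ref{lem:mellin}, we may move its integral to the line $\sigma = 1/2$.

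If $\chi$ is principal, then $q \le \LL^B$, and we bound the residue by integrating around the circle $|z-1| = \LL^{-1}$. On that circle, Lemma~\ref{lem:tail} gives $D \ll \eta_q$, while
\[
v(\beta; z) \ll y, \qquad G \ll \LL, \qquad L = \zeta(z)\sum_{d \mid q} \mu(d)d^{-z} \ll \LL^2.
\]
So the residue is $O(y\LL^5\eta_q)$.

By \eqref{eq:param}, we have $t_0 \ll T^2/P$ and hence $q(|t|+1) \ll T^2\omega(t)$. On the line $\sigma = 1/2$, (A4) now shows that $L$ and $L'$ are $O\big( x^\epsilon(T\omega(t))^{1/2} \big)$, and the bracket in \eqref{eq:DL} is $O(P^{1/2})$. Thus
\[
(DL)\,G\,(2-LG) \ll x^\epsilon P^{1/2}T\omega(t)\big( 1 + |G|^2 \big).
\]
By \eqref{eq:mvt},
\[
\sum_\chi \int_{\mathbb R} \big( 1 + |G(\tfrac12+it, \chi)|^2 \big) \frac{dt}{\omega(t)^2} \ll U\LL.
\]
Using Lemma~\ref{lem:mellin} with $j = 3$ once more, we see that the integrals on this line contribute
\[
\ll yx^{-1/2+\epsilon}P^{1/2}TU = yx^\epsilon P^{-1/2} \ll y\eta_q. \qedhere
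\]
\end{proof}

\subsection{The asymptotic formula for $R_{k,s}(n; \mathfrak M)$}

For $\alpha = a/q + \beta \in \mathfrak M(q,a)$, put
\[
f^*(\alpha) = \phi(q)^{-1}S(q,a)v(\beta; 1).
\]
The terms of $f(\alpha)$ with $(m,q) > 1$ total $O(\LL^2)$. In the others we expand $e(am^k/q)$ in characters. Lemmas~\ref{lem:gauss} and~\ref{lem:key} then give
\[
f(\alpha) - f^*(\alpha) = \frac 1{\phi(q)} \sum_{\chi \bmod q} S(\chi,a)E(\beta,\chi) + O(\LL^2) \ll q^{-9/20}y\LL^5\eta_q.
\]
Lemma~\ref{lem:gauss} also gives $f^*(\alpha) \ll q^{-9/20}y$, so $|f| + |f^*| \ll q^{-9/20}y\LL^5$. Since $s - 2 \ge 5$, it follows that
\begin{equation}\label{eq:diff}
f^s - (f^*)^s \ll |f - f^*|\big( |f| + |f^*| \big)^{s-1} \ll \eta_q\,q^{-9/4}(y\LL^5)^{s-2}\big( |f|^2 + |f^*|^2 \big)
\end{equation}
on $\mathfrak M(q,a)$. Expanding the square and recalling that $Q \ge x^{k-1}$, we get
\[
\int_{\mathfrak M(q,a)} |f(\alpha)|^2 \, d\alpha \ll \LL^2 \sum_{m, m'} \frac{w(m)w(m')}{Q + |m^k - (m')^k|} \ll yx^{1-k}\LL^3 = y^2N^{-1}\LL^3.
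\]
The same bound holds with $f^*$ in place of $f$, because the trivial estimate and an integration by parts give
\begin{equation}\label{eq:v}
v(\beta; 1) \ll y(1 + N|\beta|)^{-1} \qquad (\beta \in \mathbb R).
\end{equation}
We now integrate \eqref{eq:diff} and sum over $a$ and $q$. As $\sum_q \eta_q\,q^{-5/4} \ll \LL^{-B/4} = \LL^{-5s}$, the result is
\begin{equation}\label{eq:replace}
\int_{\mathfrak M} \big| f(\alpha)^s - f^*(\alpha)^s \big| \, d\alpha \ll y^sN^{-1}\LL^{5s-7} \sum_{q \le P} \eta_q\,q^{-5/4} \ll y^sN^{-1}\LL^{-1}.
\end{equation}

All the major arcs have the same length. Hence the integral of $f^*(\alpha)^se(-n\alpha)$ over $\mathfrak M$ is the product of the series $\mathfrak S(n)$, truncated to $q \le P$, and the integral
\[
\mathfrak I(n) = \int_{\mathbb R} v(\beta; 1)^s e(-n\beta) \, d\beta,
\]
truncated to $|\beta| \le Q^{-1}$. By Lemma~\ref{lem:gauss} and the inequality $s \ge 7$, the $q$th term of $\mathfrak S(n)$ is $O(q^{-2})$. By \eqref{eq:v}, we have $\mathfrak I(n) \ll y^sN^{-1}$, and the range $|\beta| > Q^{-1}$ contributes $O(y^sN^{-1}T^{-1})$ to it. Together with \eqref{eq:replace}, these estimates give
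\begin{equation}\label{eq:asymp}
R_{k,s}(n; \mathfrak M) = \mathfrak S(n)\mathfrak I(n) + O\big( y^sN^{-1}\LL^{-1} \big).
\end{equation}

Finally, let $\Phi(\xi) = k^{-1}\xi^{1/k-1}w(\xi^{1/k})$ for $\xi > 0$, and $\Phi(\xi) = 0$ otherwise. Then $v(\beta; 1) = \int \Phi(\xi)e(\beta\xi) \, d\xi$, and by Fourier inversion,
\[
\mathfrak I(n) = \int_{\mathbb R^{s-1}} \Phi(\xi_1) \cdots \Phi(\xi_{s-1})\Phi(n - \xi_1 - \dots - \xi_{s-1}) \, d\xi_1 \cdots d\xi_{s-1}.
\]
The function $\Phi$ is non-negative. If $|\xi - x^k| \le N/2$, then $|\xi^{1/k} - x| \le y/2$, and so $\Phi(\xi) \gg x^{1-k} = y/N$. Since $n = sx^k$, the box $|\xi_i - x^k| \le N/(2s)$ alone shows that $\mathfrak I(n) \gg y^sN^{-1}$. With (A6) and \eqref{eq:asymp}, this proves \eqref{eq:major}. \qed

\end{document}
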